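\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Zd}{\mathbb{Z}^{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Orb}{\mathcal{O}}

\begin{document}

\title[Bounded Orbit Injections and Corners]{A Short Proof of the C*-algebraic Characterization of Bounded Orbit Injection Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Latr\'{e}moli\`{e}re and Ormes proved that one minimal free Cantor $\Zd$-system admits a bounded orbit injection into another exactly when its crossed product embeds as a corner of the other crossed product, with continuous functions sent to continuous functions. We give a short, self-contained proof by letting both algebras act on the Hilbert space which has one basis vector for each point of the first system. One implication then follows from two finite sums, and the other from one eigenvector equation. No structure theorem for normalizers and no groupoid reconstruction is needed. The argument applies to all free actions of discrete groups on compact Hausdorff spaces.
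\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the theorem of Latr\'{e}moli\`{e}re and Ormes \cite[Theorem 2.4]{LO} which describes bounded orbit injections by means of corners of crossed products. We first recall the objects involved and the known proofs. The second section contains the whole argument. The last section observes that it covers groups other than $\Zd$.

By a dynamical system $(X,\varphi,\Zd)$ we mean an action $g\mapsto\varphi^{g}$ of $\Zd$ by homeomorphisms of a nonempty compact Hausdorff space $X$. The orbit of $x$ is written $\Orb_{\varphi}(x)$. The system is \emph{free} if $g\mapsto\varphi^{g}(x)$ is injective for every $x$, \emph{minimal} if all orbits are dense, and a \emph{Cantor system} if $X$ is a Cantor set. Its crossed product $A_{\varphi}=C(X)\rtimes_{\varphi}\Zd$ is the universal C*-algebra generated by a unital copy of $C(X)$ and a unitary representation $g\mapsto U_{\varphi}^{g}$ of $\Zd$ such that
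\begin{equation}\label{covariance}
fU_{\varphi}^{g}=U_{\varphi}^{g}\,(f\circ\varphi^{g})\qquad(f\in C(X),\ g\in\Zd).
\end{equation}
The elements $U_{\varphi}^{g}f$ span a dense subspace of $A_{\varphi}$.

For minimal Cantor systems with $d=1$, Giordano, Putnam and Skau \cite{GPS} showed that isomorphism of crossed products corresponds to strong orbit equivalence, and Rieffel-Morita equivalence to Kakutani strong orbit equivalence. Finer relations, such as flip-Kakutani equivalence, become visible when one keeps track of the subalgebra $C(X)$. Lightwood and Ormes \cite{LiO} introduced a version of flip-Kakutani equivalence suited to higher rank. We use it in the form given in \cite[Definitions 1.1 and 1.3]{LO}.

\begin{definition}\label{injection}
An \emph{orbit injection} between free systems $(X,\varphi,\Zd)$ and $(Z,\psi,\Zd)$ is a continuous open injection $\theta:X\to Z$ satisfying
\[
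\theta(\Orb_{\varphi}(x))=\Orb_{\psi}(\theta(x))\cap\theta(X)\qquad(x\in X).
\]
By freeness, the equation $\theta(\varphi^{g}(x))=\psi^{\eta(x,g)}(\theta(x))$ determines a map $\eta:X\times\Zd\to\Zd$, the \emph{cocycle} of $\theta$. We call $\theta$ \emph{bounded} when $\eta$ is continuous.
\end{definition}

\begin{definition}
Two minimal free Cantor $\Zd$-systems are \emph{bounded orbit injection equivalent} if they admit bounded orbit injections into a common minimal free Cantor $\Zd$-system.
\end{definition}

The theorem of Latr\'{e}moli\`{e}re and Ormes says that, for minimal free Cantor systems, a bounded orbit injection $X\to Z$ exists if and only if $A_{\varphi}$ is isomorphic to a corner of $A_{\psi}$ by a map which takes $C(X)$ into $C(Z)$. We prove it as Theorem \ref{main}, for all free systems.

The proof in \cite{LO} builds unitaries in $A_{\psi}$ from the cocycle, verifies the group law and the covariance relation by convolution identities, and gets injectivity from simplicity. For the converse it determines all unitary normalizers of $C(Z)$, extending \cite[Lemma 5.1]{GPS}, and then compares orbits by an argument with spectral subspaces and minimality. A second proof is due to Matui \cite[Theorems 5.1 and 5.4]{Matui}, who generalized the result to \'{e}tale groupoids; see also Li \cite[Theorem 1.2]{Li} for the case where the corner is the whole algebra. This route rests on the reconstruction theorem of Kumjian and Renault \cite{Kumjian,Renault}, which recovers a groupoid from the germs of the partial homeomorphisms induced by normalizers. Komura \cite{Komura} treats more general homomorphisms through inverse semigroups of bimodules of normalizers. Earlier results on isomorphisms preserving $C(X)$ are due to Thomsen \cite{Thomsen} and Tomiyama \cite{Tomiyama}.

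We instead place $A_{\varphi}$ and the corner on the same Hilbert space $\ell^{2}(X)$. Given a bounded orbit injection, they turn out to be the same set of operators, so there is no homomorphism to construct and no relation to verify. Given an isomorphism $\alpha$ onto a corner, relation (\ref{covariance}) forces $\alpha(U_{\varphi}^{g})$ to permute the basis as $\varphi^{g}$ does, up to scalars. The equality of orbits and the continuity of the cocycle then take one line each.

The ingredients have clear precedents. Representing these algebras on $\ell^{2}$ of orbits is classical, in the measurable setting \cite{FM} as well as the topological one \cite{Kumjian}. The proofs of \cite[Lemma 5.1]{GPS} and \cite[Lemma 2.3]{LO} already view a normalizer as a weighted permutation of an orbit, and obtain clopen sets from the moduli of its Fourier coefficients. Versions of the sums (\ref{sums}) occur in \cite[Propositions 2.1 and 2.2]{LO}. The contribution here is to index the basis by points rather than by group elements, so that it serves both actions at once, and to show that the other steps of the known proofs can then be omitted.

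\section{C*-algebraic Characterization of Bounded Orbit Injections}

Besides its definition, we use one standard fact about the crossed product: there is a faithful conditional expectation $\E_{\varphi}:A_{\varphi}\to C(X)$ with
\begin{equation}\label{expectation}
\E_{\varphi}(f)=f,\qquad\E_{\varphi}(U_{\varphi}^{g}f)=0\qquad(f\in C(X),\ g\neq0).
\end{equation}
It is the average, over the characters $\chi$ of $\Zd$, of the automorphisms $U_{\varphi}^{g}f\mapsto\chi(g)U_{\varphi}^{g}f$. Faithful means that $\E_{\varphi}(a^{\ast}a)=0$ only for $a=0$, and this holds because $\E_{\varphi}(a^{\ast}a)$ is the Haar integral of a continuous family of positive elements which includes $a^{\ast}a$.

For a set $S$, let $\ell^{2}(S)$ be the Hilbert space with orthonormal basis $(\delta_{x})_{x\in S}$, with inner product linear in the first variable. The formulas
\begin{equation}\label{representation}
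f\delta_{x}=f(x)\delta_{x},\qquad U_{\varphi}^{g}\delta_{x}=\delta_{\varphi^{g}(x)}
\end{equation}
respect (\ref{covariance}), so they define a representation of $A_{\varphi}$ on $\ell^{2}(X)$.

\begin{proposition}\label{faithful}
If $(X,\varphi,\Zd)$ is free, then
\begin{equation}\label{diagonal}
\langle a\delta_{x},\delta_{x}\rangle=\E_{\varphi}(a)(x)\qquad(a\in A_{\varphi},\ x\in X),
\end{equation}
and the representation of $A_{\varphi}$ on $\ell^{2}(X)$ is faithful.
\end{proposition}

\begin{proof}
By linearity and continuity it suffices to check (\ref{diagonal}) for $a=U_{\varphi}^{g}f$. Both sides equal $f(x)$ if $g=0$. Both vanish otherwise, since then $\varphi^{g}(x)\neq x$. If $a$ acts as zero, then (\ref{diagonal}) gives $\E_{\varphi}(a^{\ast}a)=0$, so $a=0$.
\end{proof}

Corners have a similar picture. Let $(Z,\psi,\Zd)$ be free, let $X\subseteq Z$ be clopen and let $p=1_{X}$. By Proposition \ref{faithful}, the corner $pA_{\psi}p$ acts faithfully on $p\ell^{2}(Z)=\ell^{2}(X)$. It is the closed span of the elements $V_{h}f$, where $f\in C(X)=pC(Z)$ and $V_{h}=pU_{\psi}^{h}p$ for $h\in\Zd$. For $x\in X$ we have
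\begin{equation}\label{corner}
V_{h}\delta_{x}=
\begin{cases}
\delta_{\psi^{h}(x)}&\text{if }\psi^{h}(x)\in X,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
This is enough to pass from dynamics to algebras.

\begin{proposition}\label{forward}
Let $\theta$ be a bounded orbit injection between free systems $(X,\varphi,\Zd)$ and $(Z,\psi,\Zd)$. Use $\theta$ to identify $X$ with the clopen subset $\theta(X)$ of $Z$, and let $p=1_{X}$. Then $A_{\varphi}=pA_{\psi}p$ as algebras of operators on $\ell^{2}(X)$.
\end{proposition}

\begin{proof}
Since the cocycle $\eta$ is continuous, the sets
\begin{equation}\label{pieces}
X_{g,h}=\{x\in X:\varphi^{g}(x)=\psi^{h}(x)\}=\{x\in X:\eta(x,g)=h\}
\end{equation}
are clopen. We have $\Orb_{\varphi}(x)=\Orb_{\psi}(x)\cap X$ for all $x\in X$, and both actions are free. So for fixed $g$ these sets partition $X$, and for fixed $h$ they partition $X\cap\psi^{-h}(X)$. By compactness, each of these partitions has finitely many nonempty members. Evaluating on each $\delta_{x}$ with (\ref{representation}) and (\ref{corner}), we get the finite sums
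\begin{equation}\label{sums}
U_{\varphi}^{g}=\sum_{h}V_{h}1_{X_{g,h}},\qquad V_{h}=\sum_{g}U_{\varphi}^{g}1_{X_{g,h}}.
\end{equation}
Both algebras contain $C(X)$, so each contains the generators of the other.
\end{proof}

For the converse, we note that the algebra $C(X)$ singles out the basis vectors.

\begin{lemma}\label{eigen}
Let $(X,\varphi,\Zd)$ be free.
\begin{enumerate}
\item If $y\in X$ and $\xi\in\ell^{2}(X)$ satisfy $f\xi=f(y)\xi$ for all $f\in C(X)$, then $\xi\in\mathbb{C}\delta_{y}$.
\item The subalgebra $C(X)$ is maximal Abelian in $A_{\varphi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $(f(x)-f(y))\langle\xi,\delta_{x}\rangle=0$ for all $x$ and $f$, and $C(X)$ separates points. For (2), let $a\in A_{\varphi}$ commute with $C(X)$. By (1), $a\delta_{x}\in\mathbb{C}\delta_{x}$ for every $x$. Hence $a=\E_{\varphi}(a)$ by Proposition \ref{faithful}.
\end{proof}

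We come to the main theorem.

\begin{theorem}\label{main}
For free dynamical systems $(X,\varphi,\Zd)$ and $(Z,\psi,\Zd)$, and in particular for minimal free Cantor systems, the following are equivalent:
\begin{enumerate}
\item There is a bounded orbit injection $\theta:X\to Z$.
\item There is a *-monomorphism $\alpha:A_{\varphi}\to A_{\psi}$ with $\alpha(C(X))\subseteq C(Z)$ whose range is $pA_{\psi}p$, where $p=\alpha(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Both algebras in Proposition \ref{forward} act faithfully, so their equality is a *-isomorphism $A_{\varphi}\to pA_{\psi}p$. It takes $C(X)$ onto $pC(Z)$ and $1$ to $p$, which gives (2).

Assume (2). The projection $p\in C(Z)$ is the indicator of a clopen set $X'$. The Abelian subalgebra $C(X')=pC(Z)$ of $pA_{\psi}p$ contains $\alpha(C(X))$, which is maximal Abelian in $pA_{\psi}p$ by Lemma \ref{eigen}(2). So $\alpha(C(X))=C(X')$, and Gelfand duality gives a homeomorphism $\theta:X\to X'$ with $\alpha(f)\circ\theta=f$ for all $f\in C(X)$. As a map into $Z$, it is a continuous open injection. We identify $X$ with $X'$ through $\theta$. Then $pA_{\psi}p$ acts on $\ell^{2}(X)$, and $\alpha(f)=f$ for $f\in C(X)$.

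Let $x\in X$ and $g\in\Zd$. Since $\alpha(U_{\varphi}^{g})$ is a unitary of the corner, $\xi=\alpha(U_{\varphi}^{g})\delta_{x}$ is a unit vector of $\ell^{2}(X)$. Applying $\alpha$ to (\ref{covariance}) gives
\[
f\xi=\alpha(U_{\varphi}^{g})(f\circ\varphi^{g})\delta_{x}=f(\varphi^{g}(x))\,\xi\qquad(f\in C(X)).
\]
By Lemma \ref{eigen}(1), there is a scalar $c(x,g)$ such that
\begin{equation}\label{key}
\alpha(U_{\varphi}^{g})\delta_{x}=c(x,g)\,\delta_{\varphi^{g}(x)},\qquad|c(x,g)|=1.
\end{equation}

The algebra $\alpha(A_{\varphi})=pA_{\psi}p$ is the closed span of the elements $\alpha(U_{\varphi}^{g})f$, and also of the elements $V_{h}f$. Applying both families to $\delta_{x}$, we obtain from (\ref{key}) and (\ref{corner})
\[
\ell^{2}(\Orb_{\varphi}(x))=\overline{\alpha(A_{\varphi})\delta_{x}}=\overline{pA_{\psi}p\,\delta_{x}}=\ell^{2}(\Orb_{\psi}(x)\cap X).
\]
Thus $\Orb_{\varphi}(x)=\Orb_{\psi}(x)\cap X$, and $\theta$ is an orbit injection.

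Finally, let $\eta$ be its cocycle and define $X_{g,h}$ by (\ref{pieces}). By (\ref{key}), and by (\ref{diagonal}) for $\psi$, every $x\in X$ satisfies
\[
1_{X_{g,h}}(x)=\bigl|\langle\alpha(U_{\varphi}^{g})\delta_{x},U_{\psi}^{h}\delta_{x}\rangle\bigr|=\bigl|\E_{\psi}\bigl(U_{\psi}^{-h}\alpha(U_{\varphi}^{g})\bigr)(x)\bigr|,
\]
where the inner product is taken in $\ell^{2}(Z)$. The right side is continuous in $x$. So every $X_{g,h}$ is clopen, and $\eta$ is continuous.
\end{proof}

The characterization of the equivalence relation follows.

\begin{corollary}
Minimal free Cantor systems $(X,\varphi,\Zd)$ and $(Y,\rho,\Zd)$ are bounded orbit injection equivalent if and only if, for some minimal free Cantor system $(Z,\psi,\Zd)$, there are *-isomorphisms of $A_{\varphi}$ and $A_{\rho}$ onto corners of $A_{\psi}$ which take $C(X)$ and $C(Y)$ into $C(Z)$. Such corners are full, so $A_{\varphi}$ and $A_{\rho}$ are then Rieffel-Morita equivalent.
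\end{corollary}

\begin{proof}
For the first assertion, apply Theorem \ref{main} to each of the two systems. If $p\in C(Z)$ is a nonzero projection, then by minimality and compactness finitely many translates of its support cover $Z$. So a finite sum of projections $U_{\psi}^{h}pU_{\psi}^{-h}$ is invertible, and $p$ is full.
\end{proof}

\section{Free Actions of Other Groups}

Definition \ref{injection} makes sense for free actions of two discrete groups $G$ and $H$, the cocycle being a map $X\times G\to H$. Our proof carries over to this setting. The resulting statement can also be derived from the groupoid reconstruction theorem \cite{Renault,Raad}. That theorem moreover covers topologically free actions, which we do not treat.

\begin{theorem}
Let $\varphi$ and $\psi$ be free actions of discrete groups $G$ and $H$ on compact Hausdorff spaces $X$ and $Z$. Then the two conditions of Theorem \ref{main} are equivalent for the reduced crossed products $A_{\varphi}=C(X)\rtimes_{r}G$ and $A_{\psi}=C(Z)\rtimes_{r}H$.
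\end{theorem}

\begin{proof}
By freeness, $\delta_{g}\mapsto\delta_{\varphi^{g}(x)}$ defines a unitary from $\ell^{2}(G)$ onto $\ell^{2}(\Orb_{\varphi}(x))$. It carries the regular representation induced by evaluation at $x$ to the one given by (\ref{representation}). Summing over the orbits, we see that (\ref{representation}) defines a representation of the reduced crossed product. A reduced crossed product by a discrete group has a faithful conditional expectation satisfying (\ref{expectation}) \cite[Proposition 4.1.9]{BO}. The same applies to $\psi$. These two facts were our only use of the group $\Zd$, so the proofs of Propositions \ref{faithful} and \ref{forward}, Lemma \ref{eigen} and Theorem \ref{main} apply as written, with the identity element in place of $0$ and $h^{-1}$ in place of $-h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{C*-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics, vol. 88, Amer. Math. Soc., 2008.

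\bibitem{FM} J. Feldman and C. C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras. II}, Trans. Amer. Math. Soc. \textbf{234} (1977), 325--359.

\bibitem{GPS} T. Giordano, I. F. Putnam and C. F. Skau, \emph{Topological orbit equivalence and C*-crossed products}, J. Reine Angew. Math. \textbf{469} (1995), 51--111.

\bibitem{Komura} F. Komura, \emph{*-homomorphisms between groupoid C*-algebras}, arXiv:2302.10405.

\bibitem{Kumjian} A. Kumjian, \emph{On C*-diagonals}, Canad. J. Math. \textbf{38} (1986), 969--1008.

\bibitem{LO} F. Latr\'{e}moli\`{e}re and N. Ormes, \emph{C*-algebraic characterization of bounded orbit injection equivalence for minimal free Cantor systems}, arXiv:0903.1881.

\bibitem{Li} X. Li, \emph{Continuous orbit equivalence rigidity}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 1543--1563; arXiv:1503.01704.

\bibitem{LiO} S. Lightwood and N. Ormes, \emph{Bounded orbit injections and suspension equivalence for minimal $\mathbb{Z}^{2}$ actions}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 153--182.

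\bibitem{Matui} H. Matui, \emph{Homology and topological full groups of \'{e}tale groupoids on totally disconnected spaces}, Proc. Lond. Math. Soc. (3) \textbf{104} (2012), 27--56; arXiv:0909.1624.

\bibitem{Raad} A. I. Raad, \emph{A generalization of Renault's theorem for Cartan subalgebras}, arXiv:2101.03265.

\bibitem{Renault} J. Renault, \emph{Cartan subalgebras in C*-algebras}, Irish Math. Soc. Bull. \textbf{61} (2008), 29--63.

\bibitem{Thomsen} K. Thomsen, \emph{On free transformation groups and C*-algebras}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{107} (1987), 339--347.

\bibitem{Tomiyama} J. Tomiyama, \emph{Topological full groups and structure of normalizers in transformation group C*-algebras}, Pacific J. Math. \textbf{173} (1996), 571--583.

\end{thebibliography}

\end{document}
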